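\documentclass{amsart}
\usepackage{amssymb,stmaryrd,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pLm}{\textnormal{pL}\mu^{\odot}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\val}{\mathsf{VAL}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Determinacy of stochastic meta-games]{Quantitative and Qualitative Determinacy\\ of Stochastic Meta-Games with Borel Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The game semantics of the probabilistic modal $\mu$-calculus with independent product is based on \emph{stochastic meta-games}. Two players and Nature build a tree, and the tree is won by whoever wins a second game played on it. Mio proved that these games are determined when the second game is a parity game, assuming Martin's Axiom at $\aleph_1$. The axiom was later removed by Gogacz, Michalewski, Mio and Skrzypczak.

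We remove the restriction to parity objectives and strengthen the conclusion. In ZFC, every stochastic meta-game with a Borel objective is determined under deterministic strategies. It is also \emph{qualitatively} determined: either a player wins almost surely, or the opponent wins with positive probability. For every pointclass, each of these two properties is equivalent to ordinary Gale--Stewart determinacy. On finite models, a formula has value $1$ exactly when Player 1 wins almost surely. Examples on a one-state model show that $0$ and $1$ are the only thresholds at which the games are always determined, and that finite memory does not suffice.
\end{abstract}

\maketitle

\section{Introduction}

The probabilistic modal $\mu$-calculus is a fixed-point logic for systems that combine nondeterministic and random choices. A formula assigns a number in $[0,1]$ to each state. This number can be defined denotationally, or as the value of a stochastic parity game \cite{MM07,Mio12a}. In \cite{Mio12b}, Mio added the connectives of \emph{product} $F\cdot G$ and \emph{coproduct} $F\odot G$. The resulting logic $\pLm$ can express, for instance, that $F$ holds with probability one, by the formula $\nu X.(F\cdot X)$.

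In the game for $\pLm$, a product or coproduct splits the play into independent subplays. A player moving in one subplay does not see the others. The outcome is a tree, which is then read as an \emph{inner} game: Player 1 chooses at the coproducts, Player 2 chooses at the products, and the resulting branch is judged by a parity condition. The main theorem of \cite{Mio12b} says that the outer game is determined and that its value is the denotation of the formula. It is proved under Martin's Axiom at $\aleph_1$, which supplies measurability of the winning set and continuity of measures along its $\omega_1$ approximants.

Gogacz, Michalewski, Mio and Skrzypczak \cite{GMMS17} obtained both facts in ZFC, using Kolmogorov's $\mathcal R$-sets. Determinacy of stochastic meta-\emph{parity} games in ZFC is the strongest earlier result of this kind that we know. Its proof is an induction over nested fixed points, and so depends on the parity condition. Meta-games, however, make sense for any Borel set of branches \cite[\S5]{MioThesis}. One may ask, for example, that the chosen branch have nonnegative mean payoff, or that a counter stay bounded along it. Their determinacy does not follow from a general theorem on games with trees as outcomes: such games can be undetermined even for regular winning sets and mixed strategies \cite{PS16}.

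Our main result is Theorem~\ref{main}. Together with its complements, it gives the following.
\begin{enumerate}[(1)]
\item In ZFC, all stochastic meta-games with Borel objectives are determined under deterministic strategies.
\item They are qualitatively determined. To our knowledge this is new already for the games of $\pLm$.
\item The range of objectives is optimal. For any pointclass $\Gamma$, each of (1) and (2) for objectives in $\Gamma$ is equivalent to determinacy of the Gale--Stewart games in $\Gamma$.
\item On finite arenas with prefix-independent Borel objectives, the value $1$ is always attained (Theorem~\ref{gap}).
\item Statement (2) extends to no threshold strictly between $0$ and $1$, and the strategies in (1), (2) and (4) may need infinite memory, even for $\pLm$ on a one-state model (Section~\ref{examples}).
\end{enumerate}

The proof of (1) adapts the auxiliary game from Martin's proof of Blackwell determinacy \cite{Martin98}; see also \cite{MS98}. It yields numerical \emph{certificates}, which control the outer and the inner game at once. These also give a short proof of the known equivalence of the two semantics of $\pLm$, with no transfinite induction.

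For games without branching, (2) is due to Kiefer, Mayr, Shirmohammadi and Wojtczak \cite{KMSW17}, and (4) to Gimbert and Horn \cite{GH10}. We borrow from these papers the idea of restarting a nearly optimal strategy when it goes wrong. In a meta-game a player cannot see whether the play as a whole is going wrong, so we restart locally and control all restarts by the Borel--Cantelli lemma. For reachability in finite branching games where the players see the whole population, Etessami, Stewart and Yannakakis \cite{ESY18} showed that the value $1$ is attained while other values need not be. Their strategies also single out one line of descent, as ours do.

The paper is organized as follows. Sections~\ref{background} and~\ref{logic} fix the background and recall the logic. Sections~\ref{games} and~\ref{semantics} define the games and state our theorems. Section~\ref{certificates} introduces certificates. Sections~\ref{determinacy}--\ref{equivalence} contain the proofs, Section~\ref{examples} the examples, and Section~\ref{conclusions} some open questions.

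\section{Mathematical Background}\label{background}

We work in ZFC, and all probability measures are completed. We write $\mathcal D(X)$ for the set of probability distributions on a countable set $X$. For $a,b\in[0,1]$ let $a\odot b=1-(1-a)(1-b)$. For a countable family in $[0,1]$, the product $\prod_i a_i$ is the infimum of the finite subproducts, and $\coprod_i a_i=1-\prod_i(1-a_i)$. We use two elementary facts:
\begin{gather}
\Big|\prod_i a_i-\prod_i b_i\Big|\le\sum_i|a_i-b_i|,\label{prodlip}\\
\coprod_i a_i=1\quad\text{iff}\quad\text{some }a_i=1\ \text{ or }\ \sum_i a_i=\infty.\label{coprodone}
\end{gather}

A \emph{pointclass} is a class $\Gamma$ of subsets of zero-dimensional Polish spaces that is closed under continuous preimages. The statement $\Det(\Gamma)$ says that every Gale--Stewart game on $\N$ with payoff set in $\Gamma$ is determined.

\begin{thm}[Martin \cite{Martin75}]\label{boreldet}
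$\Det(\Gamma)$ holds for the class $\Gamma$ of Borel sets.
\end{thm}

A \emph{countable game} is a two-player game of perfect information on a countable tree without leaves. Each position belongs to one player, and the payoff is a set of infinite branches. Let $\Gamma^+$ be the pointclass of sets $(A\cup U)\setminus V$, where $A\in\Gamma$ and $U,V$ are disjoint open sets. The next lemma is standard.

\begin{lem}\label{plus}
Assume $\Det(\Gamma)$.
\begin{enumerate}[\em(1)]
\item Every countable game in which the payoff set of one player is in $\Gamma$ is determined. In particular, determinacy holds for the class of complements of sets in $\Gamma$.
\item $\Det(\Gamma^+)$ holds.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Enumerate the legal moves at each position, with repetitions. Insert dummy moves so that the players alternate and the given player starts. This produces an equivalent game on $\N$ whose payoff set is a continuous preimage of the given one.

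(2) Let the first player have payoff set $(A\cup U)\setminus V$. Let $X_1$ be the set of positions from which he can force $U$, and $X_2$ the set from which the second player can force $V$. These sets are disjoint, and each is winning for its player. Suppose the initial position is in neither. The positions with no prefix in $X_1\cup X_2$ then form a tree without leaves, and none of its branches is in $U\cup V$. A player who leaves this tree enters the opponent's set $X_i$. So a winning strategy for the game on this tree with payoff $A$, which exists by (1), extends to the whole game.
\end{proof}

\section{The logic $\pLm$}\label{logic}

A \emph{probabilistic labeled transition system} (PLTS) consists of a countable set $P$ of states and a countable set of labeled transitions $p\xrightarrow{a}d$, with $p\in P$ and $d\in\mathcal D(P)$. It is \emph{finite} if both sets are finite. The formulas of $\pLm$ are
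\[
F,G::=X\mid F\vee G\mid F\wedge G\mid F\odot G\mid F\cdot G\mid \st aF\mid[a]F\mid\mu X.F\mid\nu X.F.
\]
We rename variables so that none is bound twice, or both bound and free.

An interpretation $\rho$ assigns a function $P\to[0,1]$ to each variable. The denotation $\sem F_\rho:P\to[0,1]$ is defined as follows. A variable $X$ denotes $\rho(X)$. The four binary connectives act pointwise as maximum, minimum, coproduct and product. The modalities are given by
\[
\sem{\st aF}_\rho(p)=\sup_{p\xrightarrow{a}d}\sum_q d(q)\sem F_\rho(q),\qquad
\sem{[a]F}_\rho(p)=\inf_{p\xrightarrow{a}d}\sum_q d(q)\sem F_\rho(q).
\]
Finally, $\mu X.F$ and $\nu X.F$ denote the least and greatest fixed points of the monotone map $f\mapsto\sem F_{\rho[f/X]}$.

The \emph{dual} formula $\overline F$ is obtained by exchanging $\vee$ with $\wedge$, $\odot$ with $\cdot$, $\st a$ with $[a]$, and $\mu$ with $\nu$. It satisfies $\sem{\overline F}_{1-\rho}=1-\sem F_\rho$.

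\section{Stochastic meta-games}\label{games}

An \emph{arena} consists of a countable directed graph $(S,E)$, a partition $(S_1,S_2,S_N,B_1,B_2)$ of $S$, and a map $\pi:S_N\to\mathcal D(S)$. We assume that every state has a successor, and that the successors of $s\in S_N$ form the support of $\pi(s)$. This loses nothing compared with \cite{Mio12b}: terminal states can be given loops, and edges of probability zero can be deleted.

A \emph{history} is a nonempty finite path. We write $x\in S_1$, and so on, when the last state of $x$ is in $S_1$. The set of one-step extensions, or \emph{children}, of $x$ is $C(x)$. Every history counts as an extension of itself. The infinite paths form a zero-dimensional Polish space $\mathcal P$. For a set $D$ of histories, $[D]$ is the open set of paths with a prefix in $D$.

\begin{defi}[Meta-game]
A \emph{stochastic meta-game} is an arena together with an \emph{objective} $W\subseteq\mathcal P$.

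A \emph{branching play} rooted at a history $x$ is a tree $T$ of extensions of $x$, with root $x$. It contains all children of each of its histories in $B_1\cup B_2$, and exactly one child of each of its other histories.

The \emph{inner game} on $T$ starts at $x$. Player $i$ chooses a child at the histories in $B_i$, and all other moves are forced. Player 1 wins if the resulting path is in $W$. We write $\Phi_x(W)$, or $\Phi_x$, for the set of $T$ on which Player 1 has a winning strategy.
\end{defi}

Branching plays carry the Borel $\sigma$-algebra generated by the sets $\{T\mid y\in T\}$. If $x\in B_1$, then $T\in\Phi_x$ iff Player 1 wins the subtree at some child of $x$. Otherwise, $T\in\Phi_x$ iff he wins the subtree at every child of $x$ in $T$.

A \emph{strategy} $\sigma$ of Player 1 in the outer game chooses a child of each history in $S_1$. A strategy $\tau$ of Player 2 does the same on $S_2$. Nature chooses a child of each history in $S_N$ according to $\pi$, independently for different histories.

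Thus $(\sigma,\tau)$ defines, on a single probability space, a random branching play $T_x$ rooted at $x$ for every history $x$. Its law $\PP^x_{\sigma,\tau}$ is the measure attached in \cite{Mio12b} to the corresponding Markov branching play. The tree $T_x$ depends only on choices made at extensions of $x$. Hence plays rooted at pairwise incomparable histories are independent.

\begin{defi}[Determinacy]
A meta-game is \emph{measurable} if $\Phi_x$ is $\PP^x_{\sigma,\tau}$-measurable for all $x,\sigma,\tau$. It is \emph{determined} if it is measurable and, for every $x$,
\[
\sup_\sigma\inf_\tau\PP^x_{\sigma,\tau}(\Phi_x)=\inf_\tau\sup_\sigma\PP^x_{\sigma,\tau}(\Phi_x).
\]
This number is the \emph{value} $\val(x)$.

A player \emph{wins almost surely} (respectively, \emph{positively}) from $x$ if he has one strategy that wins with probability $1$ (respectively, greater than $0$) against every strategy of the opponent. A measurable game is \emph{qualitatively determined} if, for each player and each $x$, either that player wins almost surely from $x$ or the opponent wins positively from $x$.
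\end{defi}

The \emph{dual} game is obtained by exchanging $S_1$ with $S_2$ and $B_1$ with $B_2$, and complementing $W$. When the inner games are determined, this simply exchanges the players. We can now state the main result.

\begin{thm}\label{main}
For every pointclass $\Gamma$ the following are equivalent.
\begin{enumerate}[\em(a)]
\item $\Det(\Gamma)$.
\item Every stochastic meta-game with objective in $\Gamma$ is determined.
\item Every stochastic meta-game with objective in $\Gamma$ is qualitatively determined.
\end{enumerate}
In particular, in \textnormal{ZFC}, every stochastic meta-game with a Borel objective is determined and qualitatively determined.
\end{thm}

No prefix independence or finite branching is assumed. The last sentence follows from Theorem~\ref{boreldet}. It cannot be extended to analytic objectives in ZFC, since analytic determinacy implies that $0^\sharp$ exists \cite{Har78}. For Borel $W$ the sets $\Phi_x$ are known to be universally measurable (see \cite{KL24}), so these games are tree games in the sense of \cite{Mio12b}. We do not use this fact.

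An objective is \emph{prefix-independent} if deleting a finite prefix of a path does not affect membership.

\begin{thm}\label{gap}
Let $W$ be Borel. Suppose that, for some $\delta\in(0,1)$, no history has its value in $(1-\delta,1)$. Then Player 1 wins almost surely from $x$ iff $\val(x)=1$. The hypothesis holds whenever the arena is finite and $W$ is prefix-independent.
\end{thm}

\section{Game semantics of $\pLm$}\label{semantics}

Fix a PLTS, a formula $F$ and an interpretation $\rho$. The states of the game $\G^F_\rho$ are $\top$, $\bot$, and the pairs $\st{p,G}$ and $\st{d,G}$. Here $p\in P$, $d$ is the target of a transition, and $G$ is an \emph{occurrence} of a subformula of $F$. (Using occurrences replaces the product normal form of \cite{Mio12b}.) The moves are as follows.
\begin{enumerate}[(1)]
\item The states $\st{p,G\vee H}$, $\st{p,G\wedge H}$, $\st{p,G\odot H}$ and $\st{p,G\cdot H}$ belong to $S_1$, $S_2$, $B_1$ and $B_2$ respectively. Their successors are $\st{p,G}$ and $\st{p,H}$.
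\item The states $\st{p,\st aG}\in S_1$ and $\st{p,[a]G}\in S_2$ have the successors $\st{d,G}$ with $p\xrightarrow{a}d$. If there are none, they lead to $\bot$ and $\top$ respectively.
\item From $\st{d,G}$, Nature moves to $\st{q,G}$ with probability $d(q)$.
\item For a subformula $\mu X.G$ or $\nu X.G$, the states for this subformula and for $X$ at $p$ have the single successor $\st{p,G}$.
\item From $\st{p,X}$ with $X$ free in $F$, Nature moves to $\top$ with probability $\rho(X)(p)$, and to $\bot$ otherwise. The states $\top$ and $\bot$ loop.
\end{enumerate}
A path is in $W$ if it reaches $\top$, or if it visits bound variables infinitely often and the outermost variable visited infinitely often is bound by $\nu$. This objective is Borel and prefix-independent.

\begin{thm}\label{logicthm}
The following hold in \textnormal{ZFC} for every PLTS, formula $F$, interpretation $\rho$ and state $p$.
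\begin{enumerate}[\em(1)]
\item The game $\G^F_\rho$ is determined, and $\val(\st{p,F})=\sem F_\rho(p)$.
\item The game $\G^F_\rho$ is qualitatively determined.
\item If the PLTS is finite, then $\sem F_\rho(p)=1$ iff Player 1 wins almost surely from $\st{p,F}$, and $\sem F_\rho(p)=0$ iff Player 2 does.
\end{enumerate}
\end{thm}

Part (1) is the theorem of \cite{Mio12b,GMMS17}. Parts (2) and (3) are our additions to it.

\section{Certificates}\label{certificates}

For a $[0,1]$-valued function $f$ on $C(x)$, define
\[
\F f(x)=\begin{cases}
\sup_{y\in C(x)}f(y)&x\in S_1,\\
\inf_{y\in C(x)}f(y)&x\in S_2,\\
\sum_{y\in C(x)}\pi(y\mid x)f(y)&x\in S_N,\\
\coprod_{y\in C(x)}f(y)&x\in B_1,\\
\prod_{y\in C(x)}f(y)&x\in B_2,
\end{cases}
\]
where $\pi(y\mid x)$ is the probability that Nature chooses $y$ at $x$. The operator of the dual game is $\F^*f=1-\F(1-f)$. Both operators are monotone. By \eqref{prodlip},
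\begin{equation}\label{lip}
|\F f(x)-\F g(x)|\le\sum_{y\in C(x)}|f(y)-g(y)|,
\end{equation}
and the same holds for $\F^*$.

\begin{defi}[Certificate]
Let $h$ map the extensions of $x$ to $[0,1)$. Its \emph{support} $\supp(h)$ is the set of $y$ such that $h$ is positive at every history from $x$ to $y$, inclusive. We call $h$ a \emph{certificate} for Player 1 at $x$, with \emph{claim} $h(x)$, if:
\begin{enumerate}[(C1)]
\item $h(y)<\F h(y)$ for every $y\in\supp(h)$;
\item every path through $x$ that stays in $\supp(h)$ belongs to $W$.
\end{enumerate}
A certificate for Player 2 is a certificate for Player 1 in the dual game. Let $c_i(x)$ be the supremum of the claims of Player $i$ at $x$.
\end{defi}

By (C1), the support has no leaves. A certificate restricts to a certificate at each history of its support. It remains a certificate if its claim is lowered, so every number in $[0,c_i(x))$ is a claim.

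\begin{lem}\label{paste}
We have $c_1\ge\F c_1$ and $c_2\ge\F^*c_2$.
\end{lem}

\begin{proof}
Let $0<q<\F c_1(x)$. Choose certificates at the children $y$ of $x$ whose claims fall short of $c_1(y)$ by less than $\F c_1(x)-q$ in total. By \eqref{lip}, their union, together with the value $q$ at $x$, is a certificate. The second inequality is dual.
\end{proof}

\begin{lem}[Soundness]\label{sound}
Let $h$ be a certificate for Player 1 at $x$ with positive claim. There are a tree $R\subseteq\supp(h)$, rooted at $x$ and without leaves, and a Borel set $A\subseteq\Phi_x$ with the following properties.
\begin{enumerate}[\em(1)]
\item $R$ contains exactly one child of each of its histories in $S_1$, and all children of each of its histories in $S_2\cup B_2$.
\item If $\sigma$ \emph{follows} $R$, that is, chooses the child in $R$ at each history of $R\cap S_1$, then $\PP^x_{\sigma,\tau}(A)\ge h(x)$ for every $\tau$.
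\end{enumerate}
\end{lem}

\begin{proof}
Build $R$ from the root, using (C1). At $y\in R\cap S_1$ keep one child $z$ with $h(z)>h(y)$. At $y\in R\cap B_1$ keep \emph{finitely many} children with positive values whose coproduct exceeds $h(y)$. At every other $y\in R$ keep all children with positive value. For $y\in S_2\cup B_2$ these are all the children.

Let $T$ be a branching play. Call $y\in T$ \emph{$0$-safe} if $y\in R$. Call it \emph{$(n+1)$-safe} if $y\in R$ and
\begin{itemize}
\item $y\in B_1$ and some child of $y$ is $n$-safe, or
\item $y\notin B_1$ and every child of $y$ in $T$ is $n$-safe.
\end{itemize}
These conditions are Borel and become stronger as $n$ grows. Let $A$ be the set of $T$ whose root $x$ is $n$-safe for all $n$.

Suppose $y$ is $n$-safe for all $n$. If $y\in B_1$, the same is true of one of its children, because only finitely many are in $R$. Otherwise it is true of all its children in $T$. So for $T\in A$, Player 1 can keep the inner play in $R$. By (C2), $A\subseteq\Phi_x$.

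Now let $\sigma$ follow $R$, and fix $\tau$. Let $a_n(y)$ be the probability that $y$ is $n$-safe in $T_y$. We show by induction that $a_n\ge h$ on $R$. This is clear for $n=0$. For $y\in R\cap(S_1\cup S_2)$, we have $a_{n+1}(y)=a_n(z)$ for the chosen child $z$, which lies in $R$ and satisfies $h(z)>h(y)$. For the other $y\in R$, independence gives $a_{n+1}(y)=\F a_n(y)$. This is at least $h(y)$ by the choice of $R$ and the induction hypothesis. Hence $\PP^x_{\sigma,\tau}(A)=\lim_n a_n(x)\ge h(x)$.
\end{proof}

Dually, a certificate for Player 2 gives a strategy $\tau$ and a Borel set of branching plays on which Player 2 wins the inner game. This set is disjoint from $\Phi_x$, and its probability is at least the claim against every $\sigma$.

\section{Proof of Determinacy}\label{determinacy}

In this section we assume $\Det(\Gamma)$ and $W\in\Gamma$. A \emph{weight} at $x$ is a positive function $w$ on the extensions of $x$ such that
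\[
w(x)=1\qquad\text{and}\qquad\sum_{z\in C(y)}w(z)\le\tfrac13w(y)\quad\text{for all }y.
\]
Weights exist because the arena is countable, and every weight has finite total sum.

For a finite nonempty $J\subseteq C(y)$, define $\F^Jf(y)$ as follows. If $y\in S_2\cup B_2$, it is the minimum, respectively the product, of $f$ over $J$. Otherwise it is $\F f(y)$. In all cases
\begin{equation}\label{infJ}
\F f(y)=\inf_J\F^Jf(y).
\end{equation}

\begin{defi}[Auxiliary game]
Let $q\in(0,1)$ be rational. The game $\mathcal H(x,q)$ is played by Prover and Challenger from the position $(x,q)$. A round from a position $(y,r)$ has three steps.
\begin{enumerate}[(1)]
\item Challenger chooses a finite nonempty $J\subseteq C(y)$.
\item Prover chooses $f:C(y)\to\mathbb Q\cap[0,1)$, with finitely many nonzero values, such that $\F^Jf(y)>r$.
\item Challenger chooses $z\in C(y)$ with $f(z)>0$. The next position is $(z,f(z))$.
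\end{enumerate}
Prover wins if the path formed by the successive histories is in $W$.
\end{defi}

Since $0<r<1$, both players always have a move. There are countably many moves, and the path depends continuously on the run. So $\mathcal H(x,q)$ is determined, by Lemma~\ref{plus}.

\begin{lem}\label{extract}
If Prover wins $\mathcal H(x,q)$, then $c_1(x)\ge q$. If Challenger wins, then $c_2(x)\ge1-q$.
\end{lem}

\begin{proof}
Fix the winning strategy, a weight $w$ at $x$, and $\eps>0$. We build a tree $R$ rooted at $x$. To each $y\in R$ we attach a partial run $\kappa_y$ that agrees with the strategy and ends in a position $(y,r_y)$. The run $\kappa_x$ is the initial position, so $r_x=q$.

Given $\kappa_y$ and $z\in C(y)$, let $Q(z)$ be the set of $r$ such that some one-round extension of $\kappa_y$, agreeing with the strategy, ends in $(z,r)$. We put $z$ in $R$ iff $Q(z)\ne\emptyset$. In that case we choose $r_z\in Q(z)$ as described below, and let $\kappa_z$ be a corresponding extension.

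\emph{Prover wins.} Let $u(z)=\sup Q(z)$, with $\sup\emptyset=0$. For each $J$, Prover's reply $f$ satisfies $f\le u$, so $\F^Ju(y)>r_y$. By \eqref{infJ}, $\F u(y)\ge r_y$. Choose $r_z\ge u(z)-\eps w(z)$. Put $g(y)=r_y$ on $R$ and $g=0$ elsewhere. By \eqref{lip},
\begin{equation}\label{almost}
\F g(y)\ge g(y)-\tfrac13\eps w(y)\qquad(y\in R).
\end{equation}

\emph{Challenger wins.} Let $u(z)=\inf Q(z)$, with $\inf\emptyset=1$. We claim that $\F u(y)\le r_y$. Suppose not, and let $J$ be Challenger's move after $\kappa_y$. Then $\F^Ju(y)>r_y$ by \eqref{infJ}.

Suprema, averages and coproducts are approximated from below using finitely many arguments, and the remaining operations involve only $J$. So there is a legal move $f$ for Prover with $f(z)<u(z)$ whenever $f(z)>0$. Challenger answers it with some $z$. Then $f(z)\in Q(z)$, which contradicts $f(z)<u(z)$. This proves the claim.

Choose $r_z\le u(z)+\eps w(z)$. Put $g(y)=1-r_y$ on $R$ and $g=0$ elsewhere. Then $1-g\le u+\eps w$ on $C(y)$. By \eqref{lip}, inequality \eqref{almost} holds with $\F^*$ in place of $\F$.

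\emph{Removing the error.} In both cases let $h=\max(0,g-\eps w)$. We write $\F$ for the operator of the winner's side, that is, for $\F^*$ in the second case. If $h(y)>0$, then $y\in R$, and \eqref{lip} and \eqref{almost} give
\[
\F h(y)\ge\F g(y)-\tfrac13\eps w(y)\ge g(y)-\tfrac23\eps w(y)>h(y).
\]
So (C1) holds. Along an infinite path in $R$, the partial runs $\kappa_y$ form a run that agrees with the winning strategy. The path is therefore in $W$ in the first case and outside $W$ in the second. So (C2) holds. Finally, $h(x)\ge g(x)-\eps$, and $\eps$ was arbitrary.
\end{proof}

\begin{cor}\label{value}
The meta-game is determined. Moreover $\val=c_1=1-c_2$ and $\val=\F\val$.
\end{cor}

\begin{proof}
A rational $q$ with $c_1(x)<q<1-c_2(x)$ would contradict Lemma~\ref{extract}. Hence
\begin{equation}\label{sum}
c_1(x)+c_2(x)\ge1.
\end{equation}

To prove measurability, fix $x,\sigma,\tau$. Form the arena whose states are the extensions of $x$. Its edges lead to all children, except that at $S_1\cup S_2$ only the child chosen by $\sigma$ or $\tau$ is kept. The induced objective is a continuous preimage of $W$. The branching plays of this arena from $x$ correspond to the original ones that agree with $\sigma$ and $\tau$, and its only strategy profile induces $\PP^x_{\sigma,\tau}$.

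Apply \eqref{sum} and Lemma~\ref{sound} in this arena. For every $\eps>0$ we get a Borel subset of $\Phi_x$ and a Borel subset of its complement whose probabilities add up to at least $1-\eps$. Thus $\Phi_x$ is $\PP^x_{\sigma,\tau}$-measurable.

In the original game, Lemma~\ref{sound} and its dual now give
\[
c_1(x)\le\sup_\sigma\inf_\tau\PP^x_{\sigma,\tau}(\Phi_x)\le\inf_\tau\sup_\sigma\PP^x_{\sigma,\tau}(\Phi_x)\le1-c_2(x).
\]
By \eqref{sum} these are equalities. The two inequalities of Lemma~\ref{paste} then say that $\val\ge\F\val$ and $\val\le\F\val$.
\end{proof}

This proves (a)$\Rightarrow$(b) in Theorem~\ref{main}. Conversely, a Gale--Stewart game with payoff in $\Gamma$ is a meta-game on the tree $\N^{<\omega}$, with $S_N=B_1=B_2=\emptyset$ and objective in $\Gamma$. All its winning probabilities are $0$ or $1$. So either of (b) and (c) gives one player a winning strategy, and both imply (a).

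\section{Proof of Qualitative Determinacy}\label{qualitative}

We continue to assume $\Det(\Gamma)$ and $W\in\Gamma$. By Lemma~\ref{plus}, the results of Section~\ref{determinacy} apply to all objectives in $\Gamma^+$, and the inner games for these objectives are determined. The symbol $\val$ always refers to $W$.

Call a history $x\in B_1$ \emph{rich} if $\sum_{z\in C(x)}\val(z)=\infty$. Player 1 wins almost surely from a rich history. Indeed, he can win each subplay $T_z$ with probability at least $\val(z)/2$. The subplays are independent, so the second Borel--Cantelli lemma applies.

\begin{defi}[Main children]\label{maindef}
A set $Y$ of histories is \emph{admissible} if:
\begin{enumerate}[({A}1)]
\item all children of a history in $Y\cap S_N$ are in $Y$;
\item every non-rich $x\in Y\cap B_1$ has a child in $Y$.
\end{enumerate}
For such a set, fix a child $m(x)$ as in (A2). The \emph{main children} of $x\in Y$ are all its children if $x\notin B_1$, and only $m(x)$ if $x\in B_1$ is not rich. Rich histories and histories outside $Y$ have no main children.

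For $x\in Y$, let $M_x$ be the set of histories reached from $x$ by zero or more steps to main children. Let $U_x$ be the set of rich histories in $M_x\cap Y$, and let $D_x=M_x\setminus Y$. Put
\[
W_x=(W\cup[U_x])\setminus[D_x].
\]
\end{defi}

No element of $U_x\cup D_x$ has a proper extension in $M_x$. In particular $[U_x]$ and $[D_x]$ are disjoint, and $W_x\in\Gamma^+$. Informally, $W_x$ asks Player 1 to win while keeping the main lines of descent inside $Y$, and grants him a win when such a line reaches a rich history.

\begin{lem}[Restarting]\label{restart}
Let $Y$ be admissible. Suppose that for every $x\in Y$ the game with objective $W_x$ has value $1$ at $x$. Then Player 1 wins almost surely, for the objective $W$, from every $x_0\in Y$.
\end{lem}

\begin{proof}
Fix a weight $w$ at $x_0$. For each $x\in Y$ extending $x_0$, Corollary~\ref{value} gives a certificate for $W_x$ at $x$ with claim greater than $1-w(x)$. Let $R_x$ be its tree from Lemma~\ref{sound}. This tree has no leaves, and its paths lie in $W_x$. Hence it avoids $D_x$, that is,
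\begin{equation}\label{inY}
M_x\cap R_x\subseteq Y.
\end{equation}

\emph{The strategy.} Define \emph{restart points} inductively. The history $x_0$ is one. A restart point $x$ generates as new restart points all $z\in M_x\setminus R_x$ whose parent lies in $R_x\setminus S_1$. By Lemma~\ref{sound}(1), that parent is in $S_N\cup B_1$. So $z\in Y$, by \eqref{inY}, (A1) and the choice of $m$.

All restart points lie in $M_{x_0}$. Those generated by $x$ are pairwise incomparable and have no extension in $R_x$. Therefore the trees $R_x$ of distinct restart points are disjoint.

On the extensions of each $u\in U_{x_0}$, let $\sigma$ be a strategy that wins almost surely from $u$. Everywhere else, let $\sigma$ follow $R_x$ for every restart point $x$.

\emph{A probability-one event.} Fix $\tau$ and a restart point $x$. Every element of $U_{x_0}$ comparable with $x$ belongs to $U_x$. Choices made at extensions of elements of $U_x$ do not affect whether $T_x\in\Phi_x(W_x)$, because $[U_x]\subseteq W_x$. So Lemma~\ref{sound} shows that $T_x\notin\Phi_x(W_x)$ has probability at most $w(x)$.

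The weights are summable. By the first Borel--Cantelli lemma and the choice of $\sigma$, almost surely both of the following hold:
\begin{enumerate}[(i)]
\item $T_u\in\Phi_u(W)$ for all $u\in U_{x_0}$;
\item $T_x\in\Phi_x(W_x)$ for all but finitely many restart points $x$.
\end{enumerate}
Under (i), $T_x\in\Phi_x(W_x)$ implies $T_x\in\Phi_x(W)$, since Player 1 can change his inner strategy on reaching $U_x$. Thus $T_x\in\Phi_x(W)$ for all but finitely many restart points.

\emph{The inner game.} Assume (i) and (ii). In the inner game on $T_{x_0}$, Player 1 moves from each $y\in B_1$ to $m(y)$. As soon as the play meets a history $y$ with $T_y\in\Phi_y(W)$, he switches to a winning strategy from there.

Consider a play in which he never switches. It avoids $U_{x_0}$ and meets only finitely many restart points. We claim that each of its positions $y$ lies in $M_x\cap R_x$, where $x$ is the latest restart point met. This holds at $x_0$. If it holds at $y$, then $y\in Y$ by \eqref{inY}, and $y$ is not rich. So Player 1's rule is well defined at $y$, and the next position $z$ is a main child of $y$. If $z\notin R_x$, then $y\notin S_1$, because $\sigma$ follows $R_x$. In that case $z$ is a restart point, and $z\in M_z\cap R_z$. This proves the claim.

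After its last restart point $x$, the play therefore stays in $R_x$, so it lies in $W_x$. It avoids $U_x$, so it lies in $W$. Hence $T_{x_0}\in\Phi_{x_0}(W)$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, {\rm(a)}$\Rightarrow${\rm(c)}]
Let $Z$ be the set of histories from which Player 2 wins positively, and let $Y$ be its complement. We show that Player 1 wins almost surely from $Y$. The statement with the players exchanged then follows by duality and Lemma~\ref{plus}(1).

\emph{The set $Y$ is admissible.} A history in $S_N$ with a child in $Z$ is in $Z$, which gives (A1). For (A2), let $x\in B_1$ be non-rich with all its children in $Z$. Choose summable numbers $\eps_z>0$ and a finite $J\subseteq C(x)$ such that
\[
\sum_{z\in C(x)\setminus J}(\val(z)+\eps_z)<1.
\]
Let Player 2 play to win positively from each $z\in J$, and to within $\eps_z$ of the value from every other child. Against any $\sigma$, independence shows that he wins all these subplays with positive probability. So $x\in Z$.

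\emph{The hypothesis of Lemma~\ref{restart} holds.} Suppose that the value for $W_x$ at some $x\in Y$ is less than $1$. Take $\tau_0$ with $\PP^x_{\sigma,\tau_0}(\Phi_x(W_x))<1$ for all $\sigma$. If $D_x$ is empty, then $W\subseteq W_x$, so $x\in Z$, a contradiction. So assume $D_x\neq\emptyset$.

The set $D_x$ is an antichain contained in $Z$. On the extensions of each $z\in D_x$, let $\tau$ be a strategy that wins positively from $z$. Elsewhere let $\tau$ agree with $\tau_0$. For $z\in D_x$ put
\[
W_{x,z}=\big(W\cup[U_x]\cup[D_x\setminus\{z\}]\big)\setminus[\{z\}]\ \in\Gamma^+.
\]

Fix $\sigma$. Choices made at extensions of elements of $D_x$ do not affect whether $T_x\in\Phi_x(W_x)$. So under $(\sigma,\tau)$, with positive probability, Player 2 has a winning inner strategy for $W_x$.

Such a strategy is compatible with \emph{at most one} element of $D_x$. Indeed, once it is fixed, the inner play can branch only at histories in $B_1$, and each of these has at most one main child. The strategy is therefore also winning for $W_{x,z}$, for some $z\in D_x$. Since $D_x$ is countable, there is a $z$ for which the event
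\[
L=\{T_x\notin\Phi_x(W_{x,z})\}
\]
has positive probability.

The event $L$ does not depend on Nature's choices at extensions of $z$. So it is independent of $L'=\{T_z\notin\Phi_z(W)\}$, which has positive probability by the choice of $\tau$. On $L\cap L'$, Player 2 wins the inner game on $T_x$ for $W$. He uses his winning strategy for $W_{x,z}$, and if $z$ is reached he changes to his winning strategy on $T_z$.

Thus $\PP^x_{\sigma,\tau}(\Phi_x(W))<1$ for every $\sigma$. This contradicts $x\in Y$. Lemma~\ref{restart} now completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
If the arena is finite and $W$ is prefix-independent, the value of a history depends only on its last state. So the hypothesis holds in that case. Almost-sure winning clearly implies value $1$.

For the converse, let $Y=\{x\mid\val(x)=1\}$. This set is admissible, by $\val=\F\val$ and \eqref{coprodone}. We verify the hypothesis of Lemma~\ref{restart}. Define
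\[
\varphi(a)=\max\Big(0,\,1-\frac{1-a}{\delta}\Big).
\]
This function is continuous, convex and nondecreasing. It is strictly increasing on $[1-\delta,1]$, and $\varphi(a)\le a$. Moreover
\begin{equation}\label{phi}
\varphi(ab)\le\varphi(a)\varphi(b),\qquad\varphi(a\odot b)\le\varphi(a)\odot b.
\end{equation}
The first inequality is trivial if $\min(a,b)\le1-\delta$. Otherwise write $a=1-s$ and $b=1-t$, and note that
\[
1-\frac{s+t-st}{\delta}\le\Big(1-\frac s\delta\Big)\Big(1-\frac t\delta\Big).
\]
The second inequality follows from $\min(1,k(1-b))\ge\min(1,k)(1-b)$, with $k=(1-a)/\delta$.

Let $x\in Y$ and $\eps\in(0,1)$. Take a certificate $h$ for $W$ at $x$ with claim greater than $1-\eps\delta$. Put $h'=\varphi\circ h$ on $M_x$ and $h'=h$ elsewhere. Then $h'(x)>1-\eps$ and $\supp(h')\subseteq\supp(h)$. We check that $h'$ is a certificate for $W_x$.

If $y\in\supp(h')\cap M_x$, then $\val(y)\ge h(y)>1-\delta$, so $y\in Y$. Thus $\supp(h')$ avoids $D_x$, and (C2) holds for $W_x$.

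Condition (C1) is unchanged outside $M_x$. For $y\in\supp(h')\cap M_x$ we have
\[
h'(y)<\varphi(\F h(y))\le\F h'(y).
\]
The first inequality is strict monotonicity. The second holds
\begin{itemize}
\item at $S_1\cup S_2$, by monotonicity and continuity;
\item at $S_N$, by Jensen's inequality;
\item at $B_2$, by the first part of \eqref{phi} and continuity;
\item at a non-rich history in $B_1$, by the second part of \eqref{phi} with $a=h(m(y))$;
\item at a rich history, because $\varphi(a)\le a$.
\end{itemize}
So the value for $W_x$ at $x$ is $1$, and Lemma~\ref{restart} applies.
\end{proof}

\section{Proof of Equivalence of Game and Denotational Semantics}\label{equivalence}

We prove Theorem~\ref{logicthm}. Determinacy and part (2) follow from Theorem~\ref{main}. Part (3) follows from part (1) and Theorem~\ref{gap}, applied to the game and to its dual.

It remains to identify the value. We show by induction on $F$ that, for all $\rho$ and $p$,
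\begin{equation}\label{lower}
c_1(\st{p,F})\ge\sem F_\rho(p)\quad\text{in }\G^F_\rho.
\end{equation}
This suffices. Up to exchanging $\top$ with $\bot$ and the ownership of states with one successor, $\G^{\overline F}_{1-\rho}$ is the dual game. So \eqref{lower} for $\overline F$ gives $c_2(\st{p,F})\ge1-\sem F_\rho(p)$, and Corollary~\ref{value} applies. Since the objective is prefix-independent, a certificate can be moved between histories with the same last state.

\emph{Variables, binary connectives and modalities.} We have $c_1(\top)=1$, because any strictly increasing sequence in $(0,1)$ is a certificate along the loop. These cases therefore follow from Lemma~\ref{paste} and the induction hypothesis.

\emph{Fixed points.} Let $F$ be $\mu X.G$ or $\nu X.G$, and put $\Psi(f)=\sem G_{\rho[f/X]}$. By induction, whenever $0<q<\Psi(f)(p)$, there is a certificate $k$ with claim $q$ at $\st{p,G}$ in $\G^G_{\rho[f/X]}$.

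Call $y\in\supp(k)$ an \emph{exit} if it ends in a state $\st{p',X}$. The support of $k$ avoids $\bot$, so (C1) gives
\begin{equation}\label{exit}
k(y)<f(p')\quad\text{at every exit.}
\end{equation}
Until $X$ is reached, the arenas of $\G^G_{\rho[f/X]}$ and $\G^F_\rho$ coincide. Their objectives agree on paths that never reach $X$.

\emph{Case $F=\mu X.G$.} Let $f(p)=c_1(\st{p,G})$, computed in $\G^F_\rho$. By Corollary~\ref{value}, this is also the value of $c_1$ at $\st{p,X}$ and at $\st{p,F}$. Take $q$ and $k$ as above. By \eqref{exit}, at each exit $y$ there is a certificate in $\G^F_\rho$ with claim $k(y)$. Use it in place of $k$ from $y$ on. The result is a certificate in $\G^F_\rho$ with claim $q$. Hence $\Psi(f)\le f$, and so $\sem F_\rho\le f$.

\emph{Case $F=\nu X.G$.} Let $f=\sem F_\rho=\Psi(f)$, and take $q$ and $k$ as above. At an exit $y$ ending in $\st{p',X}$, use \eqref{exit} to choose $q'$ with $k(y)<q'<\Psi(f)(p')$. In $\G^F_\rho$ the history $y$ has a single child, ending in $\st{p',G}$. Attach there a certificate of $\G^G_{\rho[f/X]}$ with claim $q'$. Repeat this at all new exits, and give the value $0$ to all histories not otherwise assigned.

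The resulting function satisfies (C1). A path in its support with finitely many exits is winning, by (C2) for the last certificate attached. A path with infinitely many exits is winning because $X$ is outermost and bound by $\nu$. So $c_1(\st{p,G})\ge f(p)$, and Lemma~\ref{paste} gives \eqref{lower}.\qed

\section{Remarks about thresholds and memory}\label{examples}

We work on the PLTS with one state and no transitions. A number in a formula stands for a free variable with that value. Let
\[
H=\mu X.\Big(\tfrac14\vee\big(\tfrac23\cdot(X\odot X)\big)\Big).
\]
The map $a\mapsto\frac23(2a-a^2)$ fixes $\frac12$ and lies above the identity on $(0,\frac12)$. Hence $\sem H=\frac12$. Player 2 has no choices in the outer game for $H$. The following phenomenon was observed for branching decision processes in \cite{ESY18}.

\begin{lem}\label{noopt}
Every strategy of Player 1 in the game for $H$ wins with probability less than $\frac12$.
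\end{lem}

\begin{proof}
Fix a strategy. For a history $y$ ending at the disjunction, let $p(y)\le\frac12$ be the probability of winning from $y$. If the strategy chooses the left disjunct at $y$, then $p(y)=\frac14$. Otherwise $p(y)=\frac23(p(y')\odot p(y''))$, where $y',y''$ are the next two such histories. This equals $\frac12$ only if $p(y')=p(y'')=\frac12$.

So a strategy that attains $\frac12$ never chooses the left disjunct. But then Player 2 wins every inner game by always choosing the factor $X\odot X$.
\end{proof}

\begin{prop}
For every $c\in(0,1)$ there is a formula of value $c$ in whose game Player 1 cannot guarantee $\PP(\Phi)\ge c$ and Player 2 cannot guarantee $\PP(\Phi)\le c$.
\end{prop}

\begin{proof}
Let $H'$ be the dual of $H$, with its constants complemented. Take
\[
a\cdot\big(c\odot(H\cdot H')\big),\qquad\text{where }a=\frac{c}{c\odot\frac14}.
\]
Under $(\sigma,\tau)$ the winning probability is $a\,(c\odot(p_\sigma p'_\tau))$, where $p_\sigma$ and $p'_\tau$ are the winning probabilities in $H$ and $H'$. It is strictly increasing in $p_\sigma p'_\tau$, and equals $c$ when this product is $\frac14$.

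By Lemma~\ref{noopt} and duality, $p_\sigma<\frac12<p'_\tau$, and both bounds can be approached. So each $\sigma$ has a reply with $p_\sigma p'_\tau<\frac14$, and each $\tau$ has a reply with $p_\sigma p'_\tau>\frac14$.
\end{proof}

A strategy has \emph{finite memory} if its choices are computed by a finite automaton reading the history.

\begin{prop}
There is a formula in whose game Player 1 wins almost surely, while each of his finite-memory strategies wins with probability $0$.
\end{prop}

\begin{proof}
Renaming bound variables as needed, let
\[
K=\mu Y.\big((H\odot Y)\cdot(H\odot Y)\big),\qquad L=\nu Z.(K\cdot Z).
\]
The only fixed point of $a\mapsto((1+a)/2)^2$ is $1$. So $\sem K=\sem L=1$, and by Theorem~\ref{logicthm}(3) Player 1 wins the game for $L$ almost surely.

A finite-memory strategy induces only finitely many strategies in the copies of the game for $H$. By Lemma~\ref{noopt}, there is $\eta>0$ such that each copy is lost with probability at least $\frac12+\eta$. Different copies are independent.

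The unfoldings of $Y$ in a copy of $K$ form a binary tree, with one copy of $H$ attached to each edge. Call an edge \emph{open} if Player 1 loses its copy of $H$. By comparison with a supercritical Galton--Watson process, there is an infinite open path from the root with probability at least some $\theta>0$ that depends only on $\eta$. Player 2 wins the inner game by following such a path.

The game for $L$ contains infinitely many independent copies of $K$, and Player 1 must win them all. This has probability $0$.
\end{proof}

\section{Conclusions and Future Work}\label{conclusions}

Stochastic meta-games are determined, quantitatively and qualitatively, for exactly the same pointclasses as Gale--Stewart games. The branching of plays and the limited information of the players require no further set-theoretic strength, and the parity condition plays no special role. For $\pLm$ on finite models, a formula takes the value $1$ precisely when one strategy wins almost surely.

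Two questions are left open by Section~\ref{examples}. Finite memory is not enough in finite meta-parity games, but we do not know the simplest kind of infinite memory that is. We also do not know whether one can decide, for a finite game with rational probabilities, if a value strictly between $0$ and $1$ is attained.

\end{document}
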